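# A SHORT PROOF OF THE DEIJFEN–HÄGGSTRÖM THEOREM ON THE TWO-TYPE RICHARDSON MODEL

Claude

*Autonomous unpublished manuscript*

Two infections compete on $\mathbb Z^d$, one starting at the origin and the other from the rest of a coordinate hyperplane or half-axis. Deijfen and Häggström proved that the first can survive against the hyperplane exactly when it is strictly faster, and against the half-axis exactly when it is at least as fast. We give a short proof, for all $d\ge2$, whose only input from first-passage percolation is the shape theorem. It needs no concentration inequality, no results on growth in tubes and no appeal to the encirclement result of Häggström and Pemantle.

**1. Introduction.** In the two-type Richardson model, disjoint sets $\xi_1,\xi_2\subset\mathbb Z^d$ initially carry infections of types 1 and 2. A site of type $i$ infects each healthy neighbor at rate $\lambda_i>0$, and types never change. We choose the unit of time so that $\lambda_1=1$ and $\lambda_2=\lambda$, and let $G_i$ be the event that infinitely many sites receive type $i$.

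Häggström and Pemantle [9] introduced the model and conjectured that, when each type starts from one site, $G_1\cap G_2$ has positive probability exactly when $\lambda=1$. Coexistence at equal rates was established in [9] for $d=2$, and by Garet and Marchand [8] and Hoffman [11] in general. It was excluded for all but countably many $\lambda$ in [10], and a recent preprint of Amir, Elboim and Kozma [2] treats every $\lambda\ne1$ in the plane.

Our subject is an infinite $\xi_1$. Let $e_1,\dots,e_d$ be the coordinate vectors, write $\mathbf n=ne_1$, and set

$$\mathcal H=\{x\in\mathbb Z^d:x_1=0\},\qquad \mathcal L=\{\mathbf n:n\le0\}.$$

For $S=\mathcal H$ or $S=\mathcal L$, let $P^{1,\lambda}_{S,\mathbf 0}$ be the law of the process with $\xi_1=S\setminus\{\mathbf 0\}$ and $\xi_2=\{\mathbf 0\}$.

THEOREM 1.1 (Deijfen and Häggström [7]). *Let $d\ge2$. Then*

(a) $P^{1,\lambda}_{\mathcal H,\mathbf 0}(G_2)$ *is positive for $\lambda>1$ and zero for $\lambda\le1$;*

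(b) $P^{1,\lambda}_{\mathcal L,\mathbf 0}(G_2)$ *is positive for $\lambda\ge1$ and zero for $\lambda<1$.*

Later work has extended the theorem. Blair-Stahn [4] studied competition in cones by means of large deviation estimates, and Antunović and Procaccia [3] generalized the case $\lambda=1$ of (a) to other weights and graphs. Our aim is to simplify the proof. The comparison with earlier arguments is as follows.

For $\lambda>1$, the proof in [7] combines Kesten's concentration inequality with two lemmas on growth in a tube. The related argument of Ahlberg, Deijfen and Hoffman [1] uses time constants of strips. We follow a single path made of geodesics and finish, as those papers do, by changing finitely many weights.

For $\lambda=1$ and the hyperplane, we keep the plan of [7] and [3]: mass transport shows that type 2 has small cross-sections, and a small cross-section can be blocked. Using mass transport to control nearby edge weights is also an idea found in [3]. Here one random variable, of mean 3, bounds both the size of a cross-section and the cost of bypassing it, so no infection times have to be compared. For the half-axis, we telescope expected passage times in the manner of [8] and [11].

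The largest saving is for $\lambda<1$. In [7], this case is deduced from Proposition 2.2 of [10], the main technical result of that paper; see [14] for a refinement and [1] for a half-plane version. The geometric idea, that the faster type works its way around the slower one over successive scales, belongs to [10]. We carry it out in full by a short deterministic induction, in one fixed realization of the weights.

Section 2 contains what we need about the one-type process. Sections 3, 4 and 5 treat $\lambda>1$, $\lambda=1$ and $\lambda<1$, and Section 6 assembles the results.

**2. The one-type process.** Give the edges of $\mathbb Z^d$ independent exponential weights $\tau(e)$ of mean 1. The weight of a path is the sum of the weights of its steps. Let $T(x,y)$ be the infimum of the weights of paths from $x$ to $y$, and put $T(S,x)=\inf_{y\in S}T(y,x)$. We use the shape theorem in the following form.

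THEOREM 2.1 ([13], [6], [12]). *There is a norm $\|\cdot\|$ on $\mathbb R^d$, invariant under sign changes of the coordinates, such that almost surely $T(\mathbf 0,x)/\|x\|\to1$ as $\|x\|\to\infty$.*

Put $\mu=\|e_1\|>0$. By the theorem, all $T$-balls are almost surely finite, so the infima above are attained. The minimizing paths, called *geodesics*, are unique because the weights have a continuous law. The same holds for paths confined to a half-space.

We also use the ergodic theorem for $\mathbb Z^d$ [15]: for any event determined by the weights, the proportion of sites in $[-r,r]^d$ at which its translate occurs converges almost surely to its probability. This lets us move the starting point in Theorem 2.1. The resulting statement is known (compare [1]), and passing to a nearby good site is a standard device (compare [5]).

LEMMA 2.2. *Almost surely, as $\|x\|+\|y\|\to\infty$,*

$$T(x,y)=\|x-y\|+o(\|x\|+\|y\|).$$

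PROOF. Write $\Delta(x,y)=\big|T(x,y)-\|x-y\|\big|$ and fix $\varepsilon\in(0,1)$. Call a site $w$ *good* if $\Delta(w,y)\le\varepsilon\|w-y\|+M$ for all $y$. By Theorem 2.1, we can choose $M$ so that a site fails to be good with probability less than $(\varepsilon/2)^d$.

If $\|x\|_\infty=r$, the cube $x+[-\varepsilon r,\varepsilon r]^d$ lies in $[-2r,2r]^d$ and contains a proportion of its sites tending to $(\varepsilon/2)^d$. By the ergodic theorem, every such cube contains a good site once $r$ is large. So all but finitely many $x$ have a good site $w$ with $\|w-x\|\le C\varepsilon\|x\|$, where $C$ depends only on the norm. For these $x$ and all $y$,

$$\Delta(x,y)\le\Delta(w,y)+T(w,x)+\|w-x\|\le\varepsilon\|x-y\|+4C\varepsilon\|x\|+2M.$$

For each of the remaining $x$, Theorem 2.1 centered at $x$ gives $\Delta(x,y)=o(\|y\|)$. Now let $\varepsilon\to0$ along a sequence. $\square$

COROLLARY 2.3. *Almost surely, $T(\mathcal H,\mathbf n)/n\to\mu$ as $n\to\infty$.*

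PROOF. The upper bound follows from $\mathbf 0\in\mathcal H$. For $y\in\mathcal H$, symmetry gives $\|\mathbf n+y\|=\|\mathbf n-y\|$, so by the triangle inequality both $\|\mathbf n\|$ and $\|y\|$ are at most $\|\mathbf n-y\|$. Lemma 2.2 then gives, uniformly in $y\in\mathcal H$,

$$T(y,\mathbf n)\ge(1-o(1))\|\mathbf n-y\|\ge(1-o(1))\mu n.\qquad\square$$

**3. The supercritical case.** The following statement covers both initial configurations.

PROPOSITION 3.1. *If $\lambda>1$, $\xi_2=\{\mathbf 0\}$ and $\xi_1\subset\{x:x_1\le0\}\setminus\{\mathbf 0\}$, then $\mathbf P(G_2)>0$.*

For every $\lambda$, we use the standard construction (see [1]) in which type $i$ needs time $\tau(e)/\lambda_i$ to cross the edge $e$. Each weight is consulted only once, when an endpoint of its edge is first infected, so the rates are correct. Infinite initial sets cause no difficulty, since the state of $x$ at time $s$ is determined within the finite $T$-ball of radius $s\max\{1,\lambda\}$ around $x$.

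Let $t(x)$ be the time at which $x$ is infected. A site of type $j$ is reached by a chain of type $j$ infections starting in $\xi_j$. Hence

$$t(x)\ge T(\xi_j,x)/\lambda_j\qquad\text{if $x$ has type $j$.}\tag{1}$$

LEMMA 3.2. *Let $\lambda>0$ and $\{i,j\}=\{1,2\}$. Let $\gamma(0),\gamma(1),\dots$ be a finite or infinite path whose first $k$ steps have total weight $s_k$. Suppose that*

$$t(\gamma(0))+s_k/\lambda_i<T(\xi_j,\gamma(k))/\lambda_j\qquad\text{for all }k\ge0.$$

*Then every $\gamma(k)$ has type $i$, and $t(\gamma(k))\le t(\gamma(0))+s_k/\lambda_i$.*

PROOF. The bound on $t(\gamma(k))$ is trivial for $k=0$. If it holds for $k$, then $\gamma(k)$ has type $i$ by (1). Its neighbor $\gamma(k+1)$ is therefore infected at most $(s_{k+1}-s_k)/\lambda_i$ later, which gives the bound for $k+1$. $\square$

PROOF OF PROPOSITION 3.1. Join the successive points $\mathbf 0,e_1,2e_1,4e_1,\dots$ by geodesics to form an infinite path $\gamma$, which need not be self-avoiding. Let $s_k$ be the weight of its first $k$ steps, and let the piece ending at $2^je_1$ end at step $k_j$.

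By Lemma 2.2 and Corollary 2.3, both $s_{k_j}$ and $T(\mathcal H,\gamma(k_j))$ equal $\mu2^j+o(2^j)$. By the triangle inequality, $s_k-T(\mathcal H,\gamma(k))$ is nonnegative and nondecreasing in $k$. For $k_j\le k\le k_{j+1}$, this difference is therefore $o(2^j)$, while $s_k\ge s_{k_j}$. Thus, almost surely,

$$s_k\to\infty\qquad\text{and}\qquad T(\mathcal H,\gamma(k))/s_k\to1.\tag{2}$$

In particular, $\gamma$ visits $\mathcal H$ only finitely often, so it stays in $\{x_1>0\}$ from some step $k_j$ on. Replace its first $k_j$ steps by the straight segment from $\mathbf 0$ to $2^je_1$. The new path, still called $\gamma$, satisfies (2) and lies in $\{x_1>0\}$ apart from its starting point. Every path from $\xi_1$ to $\gamma$ meets $\mathcal H$. Since $\lambda>1$, it follows from (2) that

$$s_k/\lambda<T(\xi_1,\gamma(k))\tag{3}$$

for all but finitely many $k$.

To remove the exceptions, let $\tau_N$ be obtained from $\tau$ by adding $N$ to the weight of each edge with an endpoint in $\xi_1\cap[-N,N]^d$. This leaves every $s_k$ unchanged, since $\gamma$ avoids $\xi_1$. The new passage times satisfy $T_N\ge T$ and, for each fixed $z\notin\xi_1$,

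$$T_N(\xi_1,z)\ge\min\{N,\ T(\xi_1\setminus[-N,N]^d,z)\}\to\infty\qquad\text{as }N\to\infty.$$

So, almost surely, for all large $N$, (3) holds for every $k\ge0$ with $T_N$ in place of $T$. By Lemma 3.2, type 2 then takes all of $\gamma$ in the process built from $\tau_N$.

It follows that, for some deterministic $N$, type 2 survives under $\tau_N$ with positive probability. By lack of memory, $\tau_N$ has the law of $\tau$ conditioned on the finitely many altered edges having weights above $N$. That condition has positive probability, so $\mathbf P(G_2)>0$. $\square$

**4. The critical case.** When $\lambda=1$, a site $x$ receives the type of the starting point of the geodesic from $\xi_1\cup\xi_2$ to $x$. The two configurations now behave differently.

PROPOSITION 4.1. $P^{1,1}_{\mathcal H,\mathbf 0}(G_2)=0$.

PROPOSITION 4.2. $P^{1,1}_{\mathcal L,\mathbf 0}(G_2)>0$.

PROOF OF PROPOSITION 4.1. For $n\ge1$, let $\mathcal H_n=\{x:x_1=n\}$ and $V_n=\{x:x_1\le n\}$. For $x\in\mathcal H_n$, let $\rho(x)$ be the starting point of the lightest path from $\mathcal H$ to $x$ within $V_n$, and put $w(x)=2+\tau(x,x+e_2)$. Define

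$$A_n=\{x\in\mathcal H_n:\rho(x)=\mathbf 0\},\qquad Z_n=\sum_{x\in A_n}w(x).$$

Both are measurable with respect to the $\sigma$-field $\mathcal F_n$ generated by the weights of edges with both endpoints in $V_n$. Invariance under translations along $\mathcal H$ gives

$$\mathbf E[Z_n]=\sum_{y\in\mathcal H}\mathbf E[w(\mathbf n+y);\,\rho(\mathbf n+y)=\mathbf 0]=\sum_{y\in\mathcal H}\mathbf E[w(\mathbf n);\,\rho(\mathbf n)=-y]=\mathbf E[w(\mathbf n)]=3.\tag{4}$$

In particular, $A_n$ is almost surely finite. The same computation, with unrestricted geodesics and $w\equiv1$, shows that the number of type 2 sites in $\mathcal H_n$ has mean 1, so it too is finite. By reflection in $\mathcal H$, it is therefore enough to prove $\mathbf P(U)=0$, where $U$ is the event that type 2 reaches sites with arbitrarily large first coordinate.

Call the edges $\langle x,x+e_1\rangle$ with $x\in A_n$ the *exits* of $A_n$. Consider a lightest path from $\mathcal H$ to a site outside $V_n$, either in $\mathbb Z^d$ or within $V_{n+1}$. Its part before it first leaves $V_n$ is a lightest path within $V_n$. Hence,

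$$\text{if such a path starts at $\mathbf 0$, it uses an exit of $A_n$.}\tag{5}$$

So the events $\{A_n\neq\emptyset\}$ decrease with $n$, and each contains $U$. Their probabilities $p_n$ decrease to a limit $p\ge\mathbf P(U)$.

Next we give each exit a detour. For $x\in A_n$, let $l\ge1$ be the least integer with $x+le_2\notin A_n$, and follow the three straight segments

$$x\ \longrightarrow\ x+le_2\ \longrightarrow\ x+le_2+e_1\ \longrightarrow\ x+e_1.$$

The first segment consists of edges $\langle y,y+e_2\rangle$ with $y\in A_n$, so it weighs at most $Z_n-2|A_n|$. Call the edges of the other two segments *auxiliary*. They are not exits, and they do not lie within $V_n$. Each joins $y+e_1+e_2$ to $y+e_1$ or to $y+e_2$ for some $y\in A_n$, so all the detours together have at most $2|A_n|$ auxiliary edges.

Suppose that every auxiliary edge weighs less than 1 and every exit weighs more than $Z_n$. Then each exit is heavier than its detour, which lies in $V_{n+1}$. No lightest path within $V_{n+1}$ can then use an exit, and (5) gives $A_{n+1}=\emptyset$. Given $\mathcal F_n$, the weights of the exits and auxiliary edges are independent exponentials. Since $1-e^{-1}>e^{-1}$ and $2|A_n|\le Z_n$,

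$$\mathbf P(A_{n+1}=\emptyset\mid\mathcal F_n)\ge(1-e^{-1})^{2|A_n|}e^{-|A_n|Z_n}\ge e^{-Z_n-Z_n^2}.$$

By (4) and Markov's inequality, for every $K>0$,

$$p_n-p_{n+1}\ge e^{-K-K^2}\,\mathbf P(A_n\ne\emptyset,\ Z_n\le K)\ge e^{-K-K^2}(p-3/K).$$

The left side tends to 0 as $n\to\infty$, so $p\le3/K$. As $K$ is arbitrary, $p=0$. $\square$

PROOF OF PROPOSITION 4.2. Let $a_n=\mathbf E[T(\mathcal L,\mathbf n)]\le n$. Since $T(\mathcal L,\mathbf n)\ge T(\mathcal H,\mathbf n)$, Corollary 2.3 and Fatou's lemma give $\liminf a_n/n\ge\mu>0$. The set $\mathcal L\setminus\{\mathbf 0\}$ is the translate $\mathcal L-e_1$, so

$$a_{n+1}-a_n=\mathbf E\big[T(\mathcal L\setminus\{\mathbf 0\},\mathbf n)-T(\mathcal L,\mathbf n)\big].$$

The difference inside the expectation lies between 0 and $\tau(-e_1,\mathbf 0)$, and it vanishes unless $\mathbf n$ has type 2. If $G_2$ had probability 0, this difference would almost surely vanish for all large $n$. Dominated convergence would give $a_{n+1}-a_n\to0$ and hence $a_n/n\to0$, a contradiction. $\square$

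**5. The subcritical case.** As in [7], the form of the initial sets plays no role when $\lambda<1$.

PROPOSITION 5.1. *Let $\lambda<1$. For any infinite $\xi_1$ and finite nonempty $\xi_2$, we have $\mathbf P(G_2)=0$.*

PROOF. Fix a realization in which the conclusion of Lemma 2.2 holds. Extend $T$, $t$ and the types to $\mathbb R^d$ by rounding coordinates down. The lemma remains valid, and $T(\xi_2,x)=\|x\|+o(\|x\|)$ because $\xi_2$ is finite. Choose $\delta>0$ with

$$\lambda(1+3\delta)<1-2\delta,\tag{6}$$

and put $q=1+\delta$. Call a point $x$ *early* if $t(x)\le q\|x\|$. Let $\Sigma=\{u\in\mathbb R^d:\|u\|=1\}$. We claim that there is an $R\in(0,\infty)$ such that, whenever $r\ge R$, $u\in\Sigma$ and $ru$ is early,

(i) every $y$ with $\|y-ru\|\le2\delta r$ has type 1;

(ii) $qrv$ is early for every $v\in\Sigma$ with $\|v-u\|<\delta^2/2$.

To prove this, let $x=ru$ be early and let $\|y-x\|\le2\delta r$. By Lemma 2.2, all error terms below are uniform in $u$ and $y$. Each site $z$ on the geodesic from $x$ to $y$ satisfies $T(x,z)\le T(x,y)\le2\delta r+o(r)$. Therefore

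$$t(x)+T(x,z)\le(1+3\delta)r+o(r)$$

and

$$T(\xi_2,z)\ge T(\xi_2,x)-T(x,z)\ge(1-2\delta)r-o(r).$$

By (6), Lemma 3.2 applies to this geodesic, with $i=1$, once $r$ is large. This proves (i), and it also gives

$$t(y)\le t(x)+T(x,y)\le qr+\|y-x\|+o(r).$$

For (ii), take $y=qrv$. Then $\|y-x\|\le(\delta+\delta^2/2)r\le2\delta r$, so for large $r$,

$$t(y)\le(1+2\delta+\delta^2/2)r+o(r)\le q^2r=q\|y\|.$$

The claim is proved.

Since $\xi_1$ is infinite, it contains a site $r_0u_0$ with $r_0\ge R$ and $u_0\in\Sigma$. This site is infected at time 0, so it is early. Let $\Sigma_k$ be the set of points that can be reached from $u_0$ by $k$ jumps within $\Sigma$, each of length less than $\delta^2/2$, with length zero allowed. By (ii) and induction, $q^kr_0v$ is early for every $v\in\Sigma_k$.

The sets $\Sigma_k$, $k\ge1$, are increasing and open in $\Sigma$. Their union is also closed, since $\Sigma_{k+1}$ contains the $\delta^2/2$-neighborhood of $\Sigma_k$ in $\Sigma$. As $\Sigma$ is compact and, for $d\ge2$, connected, there is an $N$ with $\Sigma_k=\Sigma$ for all $k\ge N$.

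Finally, let $\|y\|\ge q^Nr_0$, and choose $k\ge N$ with $q^kr_0\le\|y\|<q^{k+1}r_0$. Then $y$ is within distance $\delta q^kr_0$ of the early point $q^kr_0\,y/\|y\|$, so it has type 1 by (i). Type 2 is thus confined to a bounded set. $\square$

**6. Concluding remarks.** Proposition 3.1 gives survival with positive probability in both parts of Theorem 1.1 when $\lambda>1$, and Proposition 5.1 rules it out in both when $\lambda<1$. At $\lambda=1$, part (a) is Proposition 4.1 and part (b) is Proposition 4.2. This completes the proof.

The encirclement results in [10] and [14] provide probability bounds that are uniform over families of initial configurations, and we have not reproved those bounds. Theorem 1.1 does not need them: an infinite $\xi_1$ contains an early site beyond the random radius $R$, however large $R$ may be.

## REFERENCES

[1] AHLBERG, D., DEIJFEN, M. and HOFFMAN, C. (2020). The two-type Richardson model in the half-plane. *Ann. Appl. Probab.* **30** 2261–2273.

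[2] AMIR, G., ELBOIM, D. and KOZMA, G. (2026). No coexistence in the two-type Richardson model when one side is stronger than the other. Preprint, arXiv:2611.30382.

[3] ANTUNOVIĆ, T. and PROCACCIA, E. B. (2017). Stationary Eden model on Cayley graphs. *Ann. Appl. Probab.* **27** 517–549. arXiv:1410.4944.

[4] BLAIR-STAHN, N. D. (2012). *A Geometric Perspective on First-Passage Competition.* Ph.D. thesis, Univ. Washington. arXiv:1212.6254.

[5] BOIVIN, D. (1990). First passage percolation: The stationary case. *Probab. Theory Related Fields* **86** 491–499.

[6] COX, J. T. and DURRETT, R. (1981). Some limit theorems for percolation processes with necessary and sufficient conditions. *Ann. Probab.* **9** 583–603.

[7] DEIJFEN, M. and HÄGGSTRÖM, O. (2007). The two-type Richardson model with unbounded initial configurations. *Ann. Appl. Probab.* **17** 1639–1656.

[8] GARET, O. and MARCHAND, R. (2005). Coexistence in two-type first-passage percolation models. *Ann. Appl. Probab.* **15** 298–330.

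[9] HÄGGSTRÖM, O. and PEMANTLE, R. (1998). First passage percolation and a model for competing spatial growth. *J. Appl. Probab.* **35** 683–692.

[10] HÄGGSTRÖM, O. and PEMANTLE, R. (2000). Absence of mutual unbounded growth for almost all parameter values in the two-type Richardson model. *Stochastic Process. Appl.* **90** 207–222.

[11] HOFFMAN, C. (2005). Coexistence for Richardson type competing spatial growth models. *Ann. Appl. Probab.* **15** 739–747.

[12] KESTEN, H. (1986). Aspects of first passage percolation. In *École d'Été de Probabilités de Saint-Flour XIV. Lecture Notes in Math.* **1180** 125–264. Springer, Berlin.

[13] RICHARDSON, D. (1973). Random growth in a tessellation. *Proc. Cambridge Philos. Soc.* **74** 515–528.

[14] SIDORAVICIUS, V. and STAUFFER, A. (2019). Multi-particle diffusion limited aggregation. *Invent. Math.* **218** 491–571.

[15] WIENER, N. (1939). The ergodic theorem. *Duke Math. J.* **5** 1–18.
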